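\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isoc}{Isoc}
\DeclareMathOperator{\Desc}{Desc}
\DeclareMathOperator{\Fil}{Fil}

\begin{document}

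\title{Proper Descent for Crystalline Isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Convergent and overconvergent isocrystals descend along proper surjective
morphisms. We answer the corresponding question for crystalline isocrystals.
Over an algebraically closed field, they descend along all proper surjections
onto $X$ if and only if $X$ is smooth of dimension at most one. For smooth $X$
of any dimension, one Frobenius pull-back makes every descent datum effective.
For arbitrary quasi-projective $X$, a power of Frobenius depending only on $X$
does so.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a perfect field $k$ of characteristic $p>0$ with ring of Witt vectors $W$,
and a separated $k$-scheme $X$ of finite type. There are three classical
categories of isocrystals on $X$: the overconvergent, the convergent and the
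crystalline one. The last is the category $\Isoc(X)$ of finitely presented
crystals on $X/W$ up to isogeny. The first two satisfy effective descent along
proper surjections, and this is the usual way to bring a result back to $X$
from an alteration (see for instance \cite{xu}, \cite{lz}). This paper answers
the following question about the third.

\begin{ques}\label{q}
Is every proper surjective morphism $f:Y\to X$ of effective descent for
crystalline isocrystals? Is this so at least when $X$ is smooth?
\end{ques}

Proper descent for convergent isocrystals is a theorem of Ogus
\cite[4.6]{ogus1}. The overconvergent case is treated by Shiho
\cite[7.3]{shiho} and Lazda \cite[5.1]{lazda}, and Le Stum \cite{lestum}
extends it to constructible crystals. For crystalline isocrystals, the results
known to us concern flat coverings: Drinfeld \cite{drinfeld} describes
isocrystals on a smooth scheme by descent from its perfection, and Mathew
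\cite{mathew} generalizes the flat descent theorem behind this description. We
know of no earlier answer to Question \ref{q}.

The argument of Ogus uses tubes of radius close to $1$, and a crystalline
isocrystal cannot be evaluated on these. Moreover $\Isoc$ is sensitive to
nilpotents, so the scheme structures of $Y$ and $Y\times_XY$ matter. Our main
results are the following (Theorems \ref{class}, \ref{smooth} and
\ref{general}). We write $F$ for the absolute Frobenius.

\begin{thm}\label{A}
Let $k$ be algebraically closed. Every proper surjection onto $X$ is of
effective descent for crystalline isocrystals if and only if $X$ is smooth of
dimension at most $1$.
\end{thm}

\begin{thm}\label{B}
Let $X$ be smooth, let $f:Y\to X$ be proper and surjective, and let
$(E,\epsilon)$ be a crystalline isocrystal on $Y$ with a descent datum.
\begin{enumerate}
\item The descent datum $F^*(E,\epsilon)$ is effective.
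\item If $Y$ is smooth, $E$ is the pull-back of an object of $\Isoc(X)$.
\item If $Y$ is smooth and $Y\times_XY$ is a local complete intersection,
$f$ is of effective descent.
\end{enumerate}
\end{thm}

\begin{thm}\label{C}
For every quasi-projective $X$ there is an integer $e$ such that
$(F^e)^*(E,\epsilon)$ is effective for every proper surjection $Y\to X$ and
every descent datum $(E,\epsilon)$ on $Y$.
\end{thm}

So the answer to Question \ref{q} is negative already for the affine plane,
and the Frobenius in Theorem \ref{B} (1) cannot be removed. Part (3) applies
to all flat proper surjections between smooth varieties, and to all
alterations of a smooth surface by a smooth surface. The source $Y$ of our
counterexample is not reduced. When $Y$ is smooth and $Y\times_XY$ is not a
local complete intersection, we do not decide whether the isomorphism in (2)
respects $\epsilon$ before Frobenius pull-back.

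The proofs of the positive results pass through the isocrystals that are
defined only on closed tubes of radius $|p|$. In Section 1 we compare these
with crystalline isocrystals. In Section 2 we prove proper descent for them.
We follow the strategy of Ogus, in which a proper surjection is replaced by a
flat surjection of tubes. The new point is that radius $|p|$ is enough when the
base is smooth. An alteration then gives a bound for a singular base which is
independent of the covering. In Section 3 we deduce Theorems \ref{B} and
\ref{C} and treat curves. In Section 4 we construct the counterexamples. They
come from two ideals with the same integral closure whose divided power
envelopes carry different isocrystals.

\section*{Convention}

\noindent
(1) We put $K=W[1/p]$. Varieties and schemes denoted $X,Y,Z,C$ are separated
and of finite type over $k$. In Section 4, $k$ is algebraically closed.

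\noindent
(2) $R\la t\ra$ is the $p$-adic completion of $R[t]$. A smooth lift of a
smooth affine scheme is a $p$-adically complete flat $W$-algebra lifting it.
Divided powers are written $\gamma_n$ and are compatible with those of $(p)$.
PD-envelopes are $p$-adically completed.

\noindent
(3) A crystal on $Z$ is a crystal of finitely presented $\cO$-modules on the
big crystalline site of $Z/W$. The category $\Isoc(Z)$ has crystals as objects
and morphisms $\Hom\otimes\Q$. An object is constant if it is isomorphic to
some $\cO^r$. If $Z$ is closed in a smooth formal scheme, with PD-envelope $D$,
crystals are the compatible systems of finitely presented $D/p^n$-modules with
integrable quasi-nilpotent connection \cite[6.6]{bo}. In coordinates we put
$\nabla_I=\prod_i\nabla(\partial_i)^{I_i}$, and quasi-nilpotence means
$\nabla_I(m)\to0$ for all $m$. Morphisms in $\Isoc$ glue for the Zariski
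topology, and so do objects on smooth schemes \cite[0.7.5]{ogus2}.

\noindent
(4) For $f:Y\to X$, let $\Desc(f)$ be the category of pairs $(E,\epsilon)$,
where $E\in\Isoc(Y)$ and $\epsilon:p_2^*E\to p_1^*E$ is an isomorphism in
$\Isoc(Y\times_XY)$ satisfying the cocycle condition. A descent datum is
effective if it lies in the essential image of $f^*:\Isoc(X)\to\Desc(f)$. The
morphism $f$ is of effective descent if this functor is an equivalence.

\section{Isocrystals of radius $|p|$}

In this section we recall an auxiliary category $I(Z)$ and a functor
$a:\Isoc(Z)\to I(Z)$. We describe $a$ on smooth schemes. Then we show that on
singular schemes the information lost by $a$ is recovered after Frobenius
pull-back, which is a form of Dwork's trick.

A \emph{pair} over $Z$ is a $p$-adically complete ring $R$ with a morphism
$z:\Spec R/p\to Z$. Since $k$ is perfect, $z$ determines a $W$-algebra
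structure on $R$. The pair is \emph{finite} if $z$ is of finite type, and then
$R$ is topologically of finite type over $W$. If $(R,z)$ is a finite pair, so
is $(R,F\circ z)$. A crystal $E$ has a value
$E(R,z)=\varprojlim_nE(R/p^n,z)$ on each pair, defined with the divided powers
of $(p)$.

\begin{defn}
An object $N$ of $I(Z)$ consists of a finite $R[1/p]$-module $N(R,z)$ for each
finite pair over $Z$, together with transitive base change isomorphisms for the
morphisms of finite pairs. We define $a:\Isoc(Z)\to I(Z)$ by
$(aE)(R,z)=E(R,z)[1/p]$.
\end{defn}

Dividing $R$ by its $p$-power torsion does not change $N(R,z)$. So these are
the $p$-adically convergent isocrystals of \cite[\S2]{ogus1}. The functor $a$
commutes with pull-backs, including $F^*$.

Let $X$ be smooth and affine, with a smooth lift $A$ having \'etale coordinates
$x_1,\dots,x_d$. Put $A_1=A\la\eta_1,\dots,\eta_d\ra$. Let $q_1:A\to A_1$ be
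the inclusion, and let $q_2$ be the map congruent to $q_1$ with
$q_2(x_i)=x_i+p\eta_i$. Every pair over $X$ receives a morphism from $A$, and
any two such morphisms factor through $(q_1,q_2)$. Hence an object $N$ of
$I(X)$, and likewise a morphism, is determined by $M=N(A)$ and the resulting
$q_2$-semilinear map $\theta:M\to M\otimes_{A,q_1}A_1$. The cocycle condition
gives, as usual,
\begin{equation}\label{taylor}
\theta(m)=\sum_I\nabla_I(m)\,\frac{(p\eta)^I}{I!}
\end{equation}
for an integrable connection $\nabla$ on $M$. Thus $N\mapsto(M,\nabla)$ is
fully faithful, and $M$ is projective over $A[1/p]$. The PD-envelope of the
diagonal is
\[
D_A=\Bigl\{\sum_Ia_I\gamma_I(\xi)\ \Big|\ a_I\in A,\ a_I\to0\Bigr\}.
\]
We embed it in $A_1$ by $\xi=p\eta$.

\begin{prop}\label{image}
Let $X$ be smooth. Then $a:\Isoc(X)\to I(X)$ is fully faithful. An object $N$
lies in its essential image as soon as its restriction to a dense open
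subscheme does. In the local situation above, $N$ lies in the essential image
if and only if $\theta(M)\subseteq M\otimes_AD_A$.
\end{prop}

\begin{proof}
All assertions are local. Morphisms in both categories are the horizontal
$A[1/p]$-linear maps, so $a$ is fully faithful.

By \eqref{taylor}, the last condition says that $\nabla_I(m)\to0$ for all
$m\in M$. It holds if $N$ comes from a crystal. Conversely, assume it, and let
$m_1,\dots,m_r$ generate $M$. The $A$-module generated by all $\nabla_I(m_j)$
is bounded, hence finite. It is stable under $\nabla$, and $\nabla$ is
quasi-nilpotent on it. So it defines a crystal $E$ with $aE\cong N$.

Let $A'$ be the lift of a dense affine open subscheme. Since $A/p\to A'/p$ is
injective, $A[1/p]\to A'[1/p]$ is an isometry. As $M$ is projective, its
topology is induced by that of $M\otimes_AA'$. So the condition
$\nabla_I(m)\to0$ can be tested over $A'$.
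\end{proof}

The projectivity of $M$ has another consequence. If $E$ is a crystal on $X$,
some $p^n\cdot\mathrm{id}_{E(A)}$ factors through a finite free module. The
same then holds for the value of $E$ on any PD-thickening over $A$.

\begin{lem}\label{lci}
Let $Z$ be a local complete intersection, and let $E,E'$ be crystals on $Z$
which are pulled back from smooth schemes. Then $a$ is injective on
$\Hom_{\Isoc(Z)}(E,E')$.
\end{lem}

\begin{proof}
Locally $Z=\Spec A/(p,f_1,\dots,f_c)$, where $A$ is a smooth lift and
$p,f_1,\dots,f_c$ is a regular sequence. Let $D$ be the PD-envelope, and let
$T$ be the finite pair $A\la t\ra/(pt_i-f_i)$. We claim that $D\to T[1/p]$ is
injective.

Let $\Fil^n\subseteq D$ be the closed ideal generated by the $\gamma_I(f)$ with
$|I|\ge n$. The ring $D/\Fil^n$ is a successive extension of finite free
$A/(f)$-modules, so it has no $p$-torsion, and
\[
(D/\Fil^n)[1/p]=A[1/p]/(f)^n=T[1/p]/(f)^n .
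\]
Hence the kernel lies in $\fa=\bigcap_n\Fil^n$. The ring $D/p$ is free over
$A/(p,f_1^p,\dots,f_c^p)$ with basis $\gamma_{pI}(f)$, so $\fa\subseteq pD$.
Since each $D/\Fil^n$ has no $p$-torsion, $\fa=p\fa$, and so $\fa=0$.

By the remark before the lemma, a morphism of crystals $v:E\to E'$ gives a
matrix over $D$ from which some $p^nv$ is recovered. If $av=0$, this matrix
vanishes in $T[1/p]$. So it is zero, and $p^nv=0$.
\end{proof}

\begin{prop}\label{mor}
For crystals $E,E'$ on any $Z$ there is a map
\[
\Hom_{I(Z)}(aE,aE')\longrightarrow\Hom_{\Isoc(Z)}(F^*E,F^*E'),\qquad
u\longmapsto u^\sharp,
\]
which is compatible with composition and pull-back and satisfies
$(av)^\sharp=F^*v$.
\end{prop}

\begin{proof}
Let $H$ be the group of natural families of linear maps $E(R,z)\to E'(R,z)$,
indexed by all pairs with $p$ nilpotent in $R$. We first show that
\begin{equation}\label{H}
H\otimes\Q\longrightarrow\Hom_{I(Z)}(aE,aE')
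\end{equation}
is bijective. Both sides are Zariski sheaves on $Z$, so let
$Z=\Spec W[x]/(p,f_1,\dots,f_m)$. Consider the finite pairs
\[
T=W\la x,t\ra/(pt_i-f_i),\qquad
T_1=(T\hot_WT)\la s\ra/(ps_j-x_j\otimes1+1\otimes x_j),
\]
whose $p$-torsion we keep. Every pair receives a morphism from $T$, and any two
such morphisms factor through $T_1$. Hence $H$ is the equalizer of
\[
\Hom_T(E(T),E'(T))\rightrightarrows\Hom_{T_1}(E(T_1),E'(T_1)).
\]
For the same reason, the target of \eqref{H} is the equalizer formed with the
modules $E(T)[1/p]$, $E'(T)[1/p]$, and so on. The rings are noetherian and the
modules are finite, so \eqref{H} is bijective.

Now let $(R,J)$ be an affine PD-thickening with $z_0:\Spec R/J\to Z$. We have
$p\in J$, and $r^p\in pR$ for $r\in J$. So the $p$-th power map defines
$R/J\to R/p$, and hence a morphism $z:\Spec R/p\to Z$ extending $F\circ z_0$.
The crystal property gives $(F^*E)(R,J,z_0)=E(R,z)$, naturally in the
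thickening. This yields a map $H\to\Hom(F^*E,F^*E')$. We obtain
$u\mapsto u^\sharp$ by tensoring with $\Q$ and inverting \eqref{H}. Its
properties are immediate from the construction.
\end{proof}

\begin{prop}\label{obj}
Let $X$ be quasi-projective and $N\in I(X)$. There is a crystal $E$ on $X$ with
$aE\cong F^*N$.
\end{prop}

\begin{proof}
Embed $X$ as a closed subscheme in an open formal subscheme $P$ of a projective
space over $W$, cut out by $p$ and sections $f_1,\dots,f_m$ of a line bundle.
Take an affine open $\Spf A\subseteq P$ with coordinates $x_j$ on which the
line bundle is trivial, and put
\[
T=A\la t\ra/(pt_i-f_i^p).
\]
When the trivialization changes by a unit $u$, we change $t_i$ by $u^p$. In
this way the rings $T$ glue to a formal scheme $\cT$ affine over $P$. The
$p$-th power map $A/(p,f)\to T/p$ makes $T$ a finite pair over $X$. The
derivations $\partial_j$ extend to commuting derivations of $T$ by
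$\partial_jt_i=f_i^{p-1}\partial_jf_i$. If $D$ is the PD-envelope of $X$, the
map
\[
T\longrightarrow D,\qquad t_i\longmapsto(p-1)!\,\gamma_p(f_i),
\]
commutes with them. These constructions respect the gluing.

Put $M=N(T)$ and $T_1=T\la\xi,\eta\ra/(p\eta_j-\xi_j^p)$. For $g\in A$ we have
$g(x+\xi)^p\equiv g(x)^p$ modulo $pT_1$. So $x\mapsto x+\xi$ extends to a
second morphism of pairs $T\to T_1$, unique up to $p$-power torsion. The object
$N$ identifies the two pull-backs of $M$. Substituting
$\eta_j=(p-1)!\,\gamma_p(\xi_j)$, we obtain a series
\[
m\longmapsto\sum_I\nabla_I(m)\gamma_I(\xi),\qquad\nabla_I(m)\to0 .
\]
It satisfies the cocycle condition, as one sees by using two sets of variables
$\xi,\eta$. Hence it is the Taylor series of an integrable connection, which
does not depend on the coordinates.

The modules $M$ form a coherent sheaf on the generic fiber of $\cT$. Choose a
coherent lattice in it, and let $M_1$ be the smallest $\nabla$-stable
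$\cO_{\cT}$-submodule containing this lattice. As in Proposition \ref{image},
$M_1$ is coherent and its connection is quasi-nilpotent. The modules
$M_1\otimes_TD/p^n$ therefore define a crystal $E$ on $X$.

Let $(R,z)$ be a finite pair without $p$-torsion. Locally $z$ lifts to a map
$A\to R$, which extends to $D$. The composite $T\to D\to R$ is a morphism of
pairs from $T$ to $(R,F\circ z)$. Hence
\[
E(R,z)[1/p]=M\otimes_TR=N(R,F\circ z).
\]
For two lifts of $z$, the transition maps on both sides are given by the Taylor
series above. So $aE\cong F^*N$.
\end{proof}

\section{Proper descent (I): radius $|p|$}

In this section we prove proper descent for $I(X)$. It is exact when $X$ is
smooth, and holds up to a fixed power of Frobenius in general.

Call a morphism of finite pairs $R\to R'$ a \emph{covering} if
$R[1/p]\to R'[1/p]$ is faithfully flat. Coverings are stable under composition
and completed base change. We use Gabber's theorem (\cite[1.9]{ogus1}, see also
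\cite{bg}): for a covering, finite $R[1/p]$-modules are equivalent to finite
$R'[1/p]$-modules with a descent datum over $(R'\hot_RR')[1/p]$.

\begin{prop}\label{lift}
Let $X$ be smooth and let $f:Y\to X$ be proper and surjective. For every finite
pair $(R,x)$ over $X$ there is a covering $R\to R'$ such that
$\Spec R'/p\to X$ lifts to $Y$.
\end{prop}

\begin{proof}
We may assume that $X$ is affine, with smooth lift $A$. Since $R$ receives a
morphism from $A$, we may assume $R=A$. By Chow's lemma we may assume that $Y$
is closed in $\PP^N_X$. Lift homogeneous equations of $Y$ to polynomials
$g_1,\dots,g_m$ over $A$. Let $g_{ij}$ be the dehomogenization of $g_j$ on the
$i$-th standard chart, and put
\[
A'=\prod_{i=0}^NA\la y_1,\dots,y_N,s_1,\dots,s_m\ra/(ps_j-g_{ij})_j .
\]
Then $\Spec A'/p$ maps to $Y$ over $X$. Each factor of $A'[1/p]$ is a
Weierstrass domain in a polydisc over $A[1/p]$, so it is flat over $A[1/p]$.
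It remains to show that every maximal ideal of $A[1/p]$ is in the image.

Such an ideal is given by a map $A\to\cO_L$ with $L/K$ finite. Let $k_L$ be the
residue field and $r$ the ramification index. There is an isomorphism of
$k$-algebras
\[
\cO_L/p\cong k_L[[u]]/(u^r).
\]
Because $X$ is smooth, its point with values in this ring lifts to a point with
values in $k_L[[u]]$. Because $f$ is proper and surjective, the latter lifts to
a point of $Y$ with values in the valuation ring $V$ of a finite extension of
$k_L((u))$. After an unramified extension of $L$ we may assume that $V$ has
residue field $k_L$. Then $V=k_L[[u]][v]/(G)$ for an Eisenstein polynomial $G$.

Lift $G$ modulo $u^r$ to a monic polynomial $\widetilde G$ over $\cO_L$, and put
$B=\cO_L[v]/(\widetilde G)$. This is a finite free local $\cO_L$-algebra with
$B/p=V/u^r$. So $Y$ has a $B/p$-point lying over $A\to B/p$. It lies in one of
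the standard charts. Lift its coordinates $y_1,\dots,y_N$ to $B$. The
corresponding $g_{ij}$ take values in $pB$, so we obtain a map of $A$-algebras
$A'\to B$. Since $B[1/p]$ is a non-zero $L$-algebra, the given maximal ideal is
in the image.
\end{proof}

For singular $X$ we use a lemma of Ogus \cite[4.15]{ogus1}, in the form given
by Shiho \cite[7.2]{shiho}. Let $T$ be topologically of finite type over $W$.
Let $\fa$ be the ideal, on the formal projective space over $T$, of a closed
subscheme of $\PP^N_{T/p}$ which maps onto $\Spec T/p$. Then, for $n$ large,
the admissible open set defined by $|g|\le|p|$ for $g\in\fa^n$ maps onto the
generic fiber of $\Spf T$.

\begin{prop}\label{lift2}
For every $X$ there is an integer $e\ge0$ with the following property. For
every proper surjection $Y\to X$ and every finite pair $(R,x)$ over $X$, the
morphism $F^e\circ x$ lifts to $Y$ after a covering of $R$. If $X$ is smooth,
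one can take $e=0$.
\end{prop}

\begin{proof}
The smooth case is Proposition \ref{lift}. In general we may assume that $X$ is
affine. By \cite[4.1]{dejong}, applied to each irreducible component, there is
a projective surjection $Y_0\to X$ with $Y_0$ smooth. Let $T$ be the finite
pair from the proof of Proposition \ref{mor}, which maps to every pair over
$X$.

Apply the lemma just recalled to $Y_0\times_X\Spec T/p$. The affine charts of
the resulting open set give a covering $T\to T'$ with $\fa^nT'\subseteq pT'$.
Choose $e$ with $p^e\ge n$. Then $F^e$ maps $\Spec T'/p$ into
$\Spec T'/\fa T'$, which maps to $Y_0$. By base change, $F^e\circ x$ lifts to
$Y_0$ after a covering, for every finite pair $(R,x)$. Now apply Proposition
\ref{lift} to $Y\times_XY_0\to Y_0$.
\end{proof}

\begin{thm}\label{radius}
Let $e$ be as in Proposition \ref{lift2} and let $f:Y\to X$ be proper and
surjective. For every descent datum $(M,\epsilon)$ in $I(Y)$ there is
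$N\in I(X)$ with an isomorphism of descent data
$f^*N\cong(F^e)^*(M,\epsilon)$. If $X$ is smooth, $f^*$ is an equivalence from
$I(X)$ to the category of descent data in $I(Y)$.
\end{thm}

\begin{proof}
Call a finite pair $(R,x)$ over $X$ liftable if $x$ has a lift $y$ to $Y$ on
some covering $R'$. The two pull-backs of $y$ make $R'\hot_RR'$ a pair over
$Y\times_XY$. So $\epsilon$ is a descent datum on $M(R',y)$, and we obtain a
finite $R[1/p]$-module $\overline M(R,x)$. Two choices of $(R',y)$ are compared
by $\epsilon$ on their completed tensor product over $R$. Hence
$\overline M(R,x)$ is canonical, commutes with base change, and is functorial
in $(M,\epsilon)$.

If $x=f\circ y$ on $R$ itself, then $\overline M(R,x)=M(R,y)$, and the
identifications for two such $y$ differ by $\epsilon$. So
$N(R,x)=\overline M(R,F^e\circ x)$ has the required property. If
$(M,\epsilon)=f^*N_0$, then $\overline M=N_0$ on liftable pairs. When $X$ is
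smooth all finite pairs are liftable, and $(M,\epsilon)\mapsto\overline M$ is a
quasi-inverse of $f^*$.
\end{proof}

\section{Proper descent (II): crystalline isocrystals}

In this section we prove the positive results. For a smooth base, we must show
that the object given by Theorem \ref{radius} is again crystalline.

\begin{thm}\label{smooth}
Let $X$ be smooth and let $f:Y\to X$ be proper and surjective. There is a
functor $\Phi:\Desc(f)\to\Isoc(X)$ with $\Phi\circ f^*\cong\mathrm{id}$ such
that, naturally in $\cE=(E,\epsilon)$, the following hold.
\begin{enumerate}
\item $f^*F^*\Phi(\cE)\cong F^*\cE$ in $\Desc(f)$.
\item If $Y$ is smooth, $f^*\Phi(\cE)\cong E$ in $\Isoc(Y)$.
\item If $Y$ is smooth and $Y\times_XY$ is a local complete intersection, the
isomorphism in $(2)$ respects the descent data. Hence $f$ is of effective
descent.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{radius}, $a\cE$ descends to an object $N\in I(X)$. We claim
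that $N$ lies in the essential image of $a$.

By Proposition \ref{image} we may shrink $X$. So we assume that $X$ is
connected and affine with coordinates, and we use the notation
$A,A_1,D_A,M,\theta$ of Section 1. Let $C\subseteq Y$ be the closure of a
closed point of the generic fiber of $f$. After shrinking $X$ again, $C$ is
smooth over $k$, and finite and faithfully flat over $X$. Choose a smooth lift
$B$ of $C$ and a lift $A\to B$ of $C\to X$. This lift is finite and faithfully
flat, and $E(B)[1/p]=M\otimes_AB$. Put
\[
D'=B\otimes_{A,q_1}D_A\otimes_{q_2,A}B .
\]
This ring is finite and faithfully flat over $D_A$. So the divided powers extend
to it, and it is a PD-thickening of $C\times_XC$.

Evaluating $\epsilon$ on $D'$ gives a $q_2$-semilinear map
$\theta':M\to M\otimes_AD'$. On the finite pair $D'\otimes_{D_A}A_1$ it agrees
with $\theta$, because $f^*N\cong a\cE$ as descent data. The inclusion
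$D_A\to D'$ has a $D_A$-linear retraction $\rho$, since $A\to B$ has an
$A$-linear one. Applying $\rho$ we get
\[
\theta(m)=(1\otimes\rho)\,\theta'(m)\in M\otimes_AD_A\qquad(m\in M).
\]
The claim follows from Proposition \ref{image}.

As $a$ is fully faithful on $X$, the condition $a\Phi(\cE)\cong N$ defines a
functor $\Phi$ with $\Phi\circ f^*\cong\mathrm{id}$. We also have an
isomorphism of descent data $u:af^*\Phi(\cE)\to a\cE$. By Proposition
\ref{mor}, applied on $Y$ and on $Y\times_XY$, the map $u^\sharp$ is an
isomorphism of descent data. This proves (1). If $Y$ is smooth, $u$ comes from
an isomorphism in $\Isoc(Y)$ by Proposition \ref{image}, which proves (2). Its
compatibility with the descent data is an equality of morphisms on $Y\times_XY$
that holds after applying $a$. So (3) follows from Lemma \ref{lci}.
\end{proof}

\begin{rem}
Let $X$ and $Y$ be smooth and connected. Then $Y\times_XY$ is locally cut out
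in $Y\times Y$ by $\dim X$ equations. So (3) applies whenever
$\dim Y\times_XY=2\dim Y-\dim X$. This covers flat morphisms and semismall
alterations, and in particular all alterations between smooth surfaces.
\end{rem}

To treat arbitrary proper coverings of a curve we need the following standard
consequence of flat descent.

\begin{lem}\label{ff}
Let $C\to X$ be a finite flat surjection of smooth schemes, and let $X'\to X$
be any morphism. Then $\Isoc(X')\to\Desc(C\times_XX'\to X')$ is fully faithful.
\end{lem}

\begin{proof}
We may assume that $X$ is affine, and choose a lift $A\to B$ as above.
Tensoring with $\Q$ preserves equalizers, so it is enough to descend morphisms
of crystals.

Let $(R,J)$ be an affine PD-thickening over $X'$, and choose a lift $A\to R$.
Then $R'=R\otimes_AB$ is faithfully flat over $R$. It is a PD-thickening over
$C\times_XX'$, and $R'\otimes_RR'$ is one over $C\times_XC\times_XX'$. So a
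morphism of descent data between the pull-backs of $E$ and $E'$ descends
uniquely to a map $E(R)\to E'(R)$. If $R''$ is formed from another lift, the two
descended maps agree over $R'\otimes_RR''$, hence are equal. They are therefore
natural in $(R,J)$ and form a morphism of crystals.
\end{proof}

\begin{cor}\label{curve}
If $X$ is smooth of dimension at most $1$, every proper surjection $f:Y\to X$
is of effective descent.
\end{cor}

\begin{proof}
We may assume that $X$ is connected. Let $C$ be the normalization of the closure
of a closed point of the generic fiber of $f$. Then $C$ is smooth and
$g:C\to X$ is finite, flat and surjective. By Theorem \ref{smooth} (3), $g$ is
of effective descent. So it suffices to show that the restriction functor
$\Desc(f)\to\Desc(g)$ is fully faithful.

On $Y\times_XC$, a descent datum identifies the pull-back of its object from $Y$
with the pull-back from $C$. Hence a morphism in $\Desc(g)$ between two
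restricted data gives a morphism on $Y\times_XC$, compatible with descent along
$Y\times_XC\to Y$. By Lemma \ref{ff} it comes from a unique morphism on $Y$,
which restricts to the given one along the graph of $C\to Y$. Compatibility with
the descent data for $f$ holds after pull-back to $Y\times_XY\times_XC$. By
Lemma \ref{ff} again, it holds on $Y\times_XY$.
\end{proof}

\begin{thm}\label{general}
Let $X$ be quasi-projective, and let $e$ be as in Proposition \ref{lift2}. For
every proper surjection $f:Y\to X$ and every $\cE\in\Desc(f)$, the descent
datum $(F^{e+2})^*\cE$ is effective.
\end{thm}

\begin{proof}
Theorem \ref{radius} gives $N\in I(X)$ with $f^*N\cong a(F^e)^*\cE$.
Proposition \ref{obj} gives a crystal $E_0$ with $aE_0\cong F^*N$. Thus
$af^*E_0\cong a(F^{e+1})^*\cE$ as descent data. By Proposition \ref{mor},
$f^*F^*E_0\cong(F^{e+2})^*\cE$ in $\Desc(f)$.
\end{proof}

\section{Non-effective descent data}

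In this section $k$ is algebraically closed. We first reduce the construction
of counterexamples to a problem about two nested subschemes. We then solve this
problem at a singular point, and at a smooth point of dimension at least $2$.

\begin{lem}\label{crit}
Let $Z'\subseteq Z$ be closed subschemes of $X$ whose ideals $J\subseteq J'$
satisfy $J(J')^n=(J')^{n+1}$ for some $n$. Assume that there is a non-constant
$E\in\Isoc(Z)$ whose restriction to $Z'$ is constant. Let $\widetilde X$ be the
blow-up of $X$ along $Z'$. Then the proper surjections
\[
f:\widetilde X\sqcup Z\longrightarrow X,\qquad
f':\widetilde X\sqcup Z'\longrightarrow X
\]
are not both of effective descent. If $X$ is smooth, $f$ admits a non-effective
descent datum.
\end{lem}

\begin{proof}
The ideal $J'\cO_{\widetilde X}$ is invertible, so the hypothesis gives
$J\cO_{\widetilde X}=J'\cO_{\widetilde X}$. Thus
$\widetilde X\times_XZ=\widetilde X\times_XZ'$. Fix an isomorphism
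$\varphi:E|_{Z'}\cong\cO^r$, and take $\cO^r$ on $\widetilde X$ and $E$ on $Z$.
Define $\epsilon$ to be the identity on $\widetilde X\times_X\widetilde X$ and
on $Z\times_XZ=Z$, and $\varphi^{\pm1}$ on the two mixed products. On each
piece of the triple product that involves $\widetilde X$, all projections to
$Z$ factor through $Z'$. So the cocycle condition holds. We obtain
$\cE\in\Desc(f)$, whose restriction to $\Desc(f')$ is isomorphic to
${f'}^*\cO^r$.

Suppose that $\cE\cong f^*E_0$. Then ${f'}^*E_0\cong{f'}^*\cO^r$ as descent
data. This implies $E_0\cong\cO^r$ if $f'$ is of effective descent. It also does
so if $X$ is smooth, by applying the functor $\Phi$ of Theorem \ref{smooth}.
In either case $E\cong E_0|_Z$ is constant, a contradiction.
\end{proof}

\begin{lem}\label{dual}
There is a non-constant isocrystal on $\Spec k[t]/(t^2)$.
\end{lem}

\begin{proof}
The PD-envelope in the affine line is
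\[
D=\Bigl\{\sum_na_n\frac{t^n}{\lfloor n/2\rfloor!}\ \Big|\ a_n\in W,\
a_n\to0\Bigr\}.
\]
Let $\pi^{2p}=p$. The connection $d-\pi\,dt$ on the free $D$-module
$D\otimes_WW[\pi]$ is quasi-nilpotent, so it defines a crystal. Its formal
horizontal sections are the multiples of $\exp(\pi t)$. The coefficients of this
series in the above basis have valuation
\[
v_p\Bigl(\frac{\pi^n\lfloor n/2\rfloor!}{n!}\Bigr)
=\frac n{2p}-\frac n{2(p-1)}+O(\log n),
\]
which tends to $-\infty$. So there is no non-zero horizontal section over
$D[1/p]$.
\end{proof}

In the next example the smaller subscheme is not a complete intersection. The
PD-envelope of such a scheme can have $p$-torsion, as in the example of
Berthelot and Ogus \cite[Appendix]{bo2}, so identities in it must be checked
integrally.

\begin{prop}\label{plane}
Put $b=p+1$, $s=x^{2b}$, $t=y^{2b}$ and $w=(xy)^b$. Let
\[
Z=\Spec k[x,y]/(s,t),\qquad Z'=\Spec k[x,y]/(s,t,w).
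\]
There is a free crystal of rank $2$ on $Z$ which is not constant in $\Isoc(Z)$
and whose restriction to $Z'$ is constant.
\end{prop}

\begin{proof}
Let $D$ and $D'$ be the PD-envelopes of $Z$ and $Z'$ in the affine plane. The
ring $D$ embeds in $K[[x,y]]$ and has the topological $W$-basis
\begin{equation}\label{basis}
\frac{x^\mu y^\nu}{\lfloor\mu/2b\rfloor!\,\lfloor\nu/2b\rfloor!}
\qquad(\mu,\nu\ge0).
\end{equation}
We construct a closed $1$-form $\omega$ over $D$ which has a primitive in $D'$
but none in $D[1/p]$.

Put $m_i=(p^{2i}-1)/b=(p-1)(1+p^2+\dots+p^{2i-2})$. For $j\ge1$ let
$l=m_{2j}$. Choose $i=i(j)>2j$, strictly increasing in $j$, such that
$2i-j\ge v_p(l!)$. Put
\[
l'=m_i-l,\qquad n=2+2bm_i=2p^{2i},\qquad G=\gamma_{l'}(s)\gamma_{l'}(t).
\]
In base $p$, adding $l$ to $l'$ involves no carry, and adding $l$ to $l$
involves $2j$ carries. By Kummer's theorem,
\begin{equation}\label{kummer}
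v_p\binom{m_i}{l}=0,\qquad v_p\binom{2l}{l}=2j .
\end{equation}
Define
\[
g_j=(xy)^2\gamma_l(s)\gamma_l(t)\,G\in D,\qquad
h_j=p^{-j}\binom{2l}{l}(xy)^2\gamma_{2l}(w)\,G\in p^jD'.
\]
By \eqref{kummer}, $g_j$ is a unit multiple of the basis element \eqref{basis}
with $\mu=\nu=n$.

The derivations $x\partial_x$ and $y\partial_y$ multiply both
$\gamma_l(s)\gamma_l(t)G$ and $\gamma_{2l}(w)G$ by $2b(l+l')=n-2$. Hence
\begin{align*}
\omega_j:=p^{-j}dg_j&=\frac n{p^j}\,\gamma_l(s)\gamma_l(t)\,G\cdot xy\,d(xy)
&&\text{over }D,\\
dh_j&=\frac n{p^j}\binom{2l}{l}\gamma_{2l}(w)\,G\cdot xy\,d(xy)
&&\text{over }D'.
\end{align*}
Since $st=w^2$, we have in $D'$
\[
l!\,\gamma_l(s)\gamma_l(t)=\gamma_l(st)=\gamma_l(w^2)
=l!\binom{2l}{l}\gamma_{2l}(w).
\]
By the choice of $i$, the integer $n/p^j$ is divisible by $l!$ in $\Z_p$. So
$\omega_j=dh_j$ over $D'$.

Both $\omega_j$ and $h_j$ are divisible by $p^j$. Therefore
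$\omega=\sum_j\omega_j$ is a closed $1$-form over $D$, the sum $h=\sum_jh_j$
lies in $D'$, and $\omega=dh$ over $D'$. On the other hand, the primitives of
$\omega$ in $K[[x,y]]$ are $\sum_jp^{-j}g_j$ plus a constant. Their coefficients
in the basis \eqref{basis} are unbounded, so none of them lies in $D[1/p]$.

Let $E=De_1\oplus De_2$, with $\nabla e_1=0$ and $\nabla e_2=e_1\otimes\omega$.
This connection is integrable. It is quasi-nilpotent, being an extension of
trivial connections. Over $D'$ it has the horizontal basis $e_1$, $e_2-he_1$.
If $E$ were constant in $\Isoc(Z)$, then $E[1/p]$ would have a horizontal
section $e_2-ge_1$ with $g\in D[1/p]$, and $g$ would be a primitive of
$\omega$. So $E$ is not constant.
\end{proof}

\begin{thm}\label{class}
Every proper surjection onto $X$ is of effective descent for crystalline
isocrystals if and only if $X$ is smooth of dimension at most $1$. If $X$ is
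smooth of dimension at least $2$, some projective surjection onto $X$ admits a
non-effective descent datum of rank $2$.
\end{thm}

\begin{proof}
Sufficiency is Corollary \ref{curve}.

Suppose that $X$ is not smooth, and let $\fm$ be the ideal of a closed point at
which $X$ is not regular. The tangent cone there has dimension less than that of
the tangent space. So we can choose a line in the tangent space that meets the
cone only at the origin, as a set. Let $J$ be the ideal with
$\fm^2\subseteq J\subseteq\fm$ such that $J/\fm^2$ is the annihilator of this
line. The quotient of $\bigoplus_n\fm^n/\fm^{n+1}$ by the ideal generated by
$J/\fm^2$ has finite length. By Nakayama's lemma, $J\fm^n=\fm^{n+1}$ for large
$n$. Since $\cO_X/J\cong k[t]/(t^2)$, and every isocrystal on $\Spec k$ is
constant, Lemmas \ref{crit} and \ref{dual} give a proper surjection which is not
of effective descent.

Suppose that $X$ is smooth, of dimension $d\ge2$ at some closed point. Let
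$x,y,z_3,\dots,z_d$ be local parameters there, and define $s,t,w$ as in
Proposition \ref{plane}. Let $Z'\subseteq Z$ be the subschemes supported at this
point with ideals
\[
J=(s,t,z_3,\dots,z_d),\qquad J'=J+(w).
\]
From $w^2=st$ we get $JJ'=(J')^2$. Lemma \ref{crit} and Proposition \ref{plane}
now give a non-effective descent datum of rank $2$.
\end{proof}

\end{document}
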